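# Primordial power spectrum in loop quantum cosmology for a general inflaton potential: a one-parameter form with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a parametrization of the scalar and tensor primordial power spectra in the hybrid and dressed metric approaches to loop quantum cosmology, and we prove a bound on its error. Existing analytic formulas approximate the mass of the perturbations near the bounce and join several model epochs. We use the exact effective equations, with the inflaton potential present at all times. We assume that the potential and three of its derivatives are below a fraction $f\le10^{-6}$ of the critical density $\rho_c$ on an explicit field interval. For every vacuum, the non-oscillating spectrum is then the standard one times a factor that does not involve the potential, up to a relative error of order $f^{2/3}$ with explicit constants. For the exact counterpart of the NO-AHD vacuum, this factor is a function of $k/\sqrt{\rho_c}$ alone. In the usual quadratic model the error is below $10^{-4}$ for all $k\ge1$ in Planck units. A second form of the result covers scales beyond the horizon at the onset of inflation. We also obtain bounds for the tensor-to-scalar ratio and the angular power spectrum.

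## I. Introduction

The temperature anisotropies of the cosmic microwave background (CMB) show a mild lack of power at large angles [1]. Loop quantum cosmology (LQC) offers a possible origin for it, since it replaces the initial singularity with a bounce [2]. If inflation is short, the longest observable modes were affected by that bounce.

Perturbations in LQC are usually described in the hybrid or the dressed metric approach, which give different background-dependent masses [3,4]. A prediction also requires a vacuum. One proposal is the non-oscillating state with asymptotic Hamiltonian diagonalization (NO-AHD) [5,6].

Agullo, Ashtekar and Nelson wrote the primordial power spectrum (PPS) as the standard one times a Bogoliubov factor, which they computed numerically [3]. Zhu *et al.* used a Pöschl–Teller approximation of the mass to argue that this factor does not depend on the potential and cancels in the tensor-to-scalar ratio [7]. For the NO-AHD state, corrections due to the potential were studied perturbatively [8], and the piecewise analytic treatment was checked numerically for specific potentials [9].

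Guillén *et al.* [10] recently reduced the factor to a formula with two parameters: a suppression scale and the scale factor $a_0$ at which the bounce epoch is declared to end. Their derivation uses a Pöschl–Teller mass, accurate to about 20%, and neglects the potential before inflation. It also uses instantaneous transitions, slow roll, and wave numbers far above the Hubble scale at the onset of inflation. Giesel *et al.* [11] then compared other solvable masses for hybrid scalar modes, the best of them accurate to 4%. To our knowledge, no existing work bounds the difference between such a parametrization and the spectrum of the actual effective equations.

In this work we remove those approximations and prove such a bound. It holds for scalar and tensor modes, for every vacuum, and for every potential that satisfies a condition which can be checked without solving any equation. It covers both approaches and the masses that interpolate between them, introduced by Jamil and Singh [12]. The parameter $a_0$ disappears. The form of the factorization was anticipated in Refs. [3,7,10]; the new result is its proof, with explicit errors.

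Our main tool is the hyperbolic distance between Gaussian states. Bounds on Bogoliubov coefficients of this kind, and their geometric meaning, are due to Visser, Boonserm and the authors they cite [13]. They are related to Olver's error bounds for the WKB method [14]. What we add are comparison states that follow the LQC background from the bounce to inflation.

Section II presents the equations and the hypothesis on the potential. Section III contains the parametrization and its consequences for the PPS. Section IV treats the angular spectrum, and Sec. V concludes. The estimates are proved in the Appendix. We set $G=c=\hbar=1$. All numbers quoted for our bounds are evaluations of the formulas; no numerical integration has been performed.

## II. The framework

### A. Background

We consider a flat, homogeneous and isotropic universe with an inflaton $\phi$, potential $V\ge0$ and energy density $\rho=\phi'^2/(2a^2)+V$. A prime denotes the derivative with respect to conformal time $\eta$. The effective equations are [2]

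$$
\left(\frac{a'}{a}\right)^2=\frac{8\pi}{3}a^2\rho\left(1-\frac{\rho}{\rho_c}\right),\qquad
\phi''+2\frac{a'}{a}\phi'+a^2V_{,\phi}=0 .
\tag{2.1}
$$

We place the bounce at $\eta=0$, with $a=1$, and define

$$
\kappa^2=\frac{8\pi\rho_c}{3},\quad K^2=\frac{8\pi}{3}a^2\rho,\quad
u=\frac{\rho}{\rho_c}=\operatorname{sech}^2x,\quad v=\frac{V}{\rho},\quad
\psi=\sqrt{12\pi}\,\phi,\quad V_j=\frac{d^jV}{d\psi^j}.
\tag{2.2}
$$

After the bounce, $a'/a=K\tanh x$ and $\rho'=-6(a'/a)\rho(1-v)$. While $v<1$ we can use $x$ as a clock, and

$$
x'=3K(1-v),\quad
\left|\frac{d\psi}{dx}\right|=\frac{1}{\sqrt{1-v}},\quad
\frac{d\ln a}{dx}=\frac{\tanh x}{3(1-v)},\quad
\frac{d\ln K}{dx}=-\frac{(2-3v)\tanh x}{3(1-v)} .
\tag{2.3}
$$

For $V=0$, the scale $K$ and the conformal time become

$$
K_0=\kappa\operatorname{sech}^{2/3}x,\qquad \xi=\int_0^x\frac{d\tilde x}{3K_0(\tilde x)} .
\tag{2.4}
$$

We make kinetic dominance at the bounce precise as follows.

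**Hypothesis (H).** *The potential is of class $C^3$, and there is a number $0<f\le10^{-6}$ such that $|V_j|\le f\rho_c$ for $j=0,1,2,3$ on a segment of the $\psi$ axis. The segment starts at the bounce value of $\psi$, points in the direction of motion, and has length $L=\frac12[1+\ln(2/f)]$.*

Three times will be needed. Let $\eta_1$ be the time at which $\rho=\sqrt f\rho_c$, which is well inside the classical kinetic epoch. Let $\eta_2$ be the time at which $\rho=2f\rho_c$. Finally, let $\eta_*\ge\eta_2$ be any time such that $|V_j|\le\rho/2$ for $j=0,\dots,3$ on $[\eta_2,\eta_*]$.

The choice $\eta_*=\eta_2$ is always allowed. If $|V_j|\le V$ along the trajectory after $\eta_2$, we may take $\eta_*$ to be the time at which the potential and kinetic energies become equal. This is the onset of inflation as defined in Ref. [10]. We make no assumption about the later evolution, except that the mode equations remain regular.

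### B. Linear perturbations

Scalar and tensor modes satisfy $\mu''+(k^2+s)\mu=0$. In the variables (2.2), the masses of Refs. [4,10] read

$$
s=K^2(1-4\sigma u)+\frac{8\pi}{3}a^2Q,
\tag{2.5}
$$

$$
Q^{(t)}=(-3+6\sigma u)V,\qquad
Q^{(s)}=(15-18v+6\sigma u)V+\frac92V_2+18\,c\sqrt{1-v}\,V_1 .
\tag{2.6}
$$

The hybrid approach has $\sigma=0$ and $c=\pm\tanh x$. The dressed metric approach has $\sigma=1$ and $c=\pm1$. The sign of $c$ is constant while $\phi'\ne0$. We allow any $\sigma\in[0,1]$ with either form of $c$, which includes the family of Ref. [12].

For $V=0$, both masses reduce to

$$
s_0=\kappa^2\operatorname{sech}^{4/3}x\,\left(1-4\sigma\operatorname{sech}^2x\right).
\tag{2.7}
$$

By a vacuum we mean a choice, for each $k$, of a solution normalized by $\mu\mu^{*\prime}-\mu^*\mu'=i$. Up to a phase, it is determined by $h=-\mu'/\mu$, which satisfies

$$
h'=h^2+k^2+s,\qquad \operatorname{Im}h=\frac{1}{2|\mu|^2}>0 .
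\tag{2.8}
$$

Let $d$ be the distance on the upper half-plane with line element $|dh|/\operatorname{Im}h$. If $\mu_1=\alpha\mu_2+\beta\mu_2^*$, the Wronskian of $\mu_1$ and $\mu_2$ gives

$$
|\beta|=\frac{|h_1-h_2|}{2\sqrt{\operatorname{Im}h_1\operatorname{Im}h_2}}=\sinh\frac{d(h_1,h_2)}{2}.
$$

The distance between two solutions is therefore constant in time. Moreover,

$$
(|\alpha|-|\beta|)^2=e^{-d(h_1,h_2)},\qquad
\left|\ln\frac{|\mu_1|^2}{|\mu_2|^2}\right|\le d(h_1,h_2).
\tag{2.9}
$$

## III. The primordial power spectrum

### A. Definitions and reference states

The PPS is $\mathcal P=k^3|\mu(\eta_f)|^2$ times a function of the background, where $\eta_f$ is a time at which the modes have frozen. Our results hold for every $\eta_f$.

We compare with two reference states. Both are evolved with the exact mass (2.5).

The *Bunch–Davies state* is defined by the usual adiabatic data, imposed while the mode is inside the horizon:

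$$
h^{\rm BD}(\eta_*)=i\sqrt{k^2+s(\eta_*)} .
\tag{3.1}
$$

Imposing these data at a later time moves the state by a distance of at most $\frac12\int|s'|(k^2+s)^{-1}d\eta$, taken between the two times (Appendix A1). This ambiguity is also present in standard inflation.

The *kinetic vacuum* is the state commonly used when inflation follows a classical kinetic epoch [15]. It exists for all $k>0$ and is defined by

$$
h^{\rm K}(\eta_1)=h_H\!\left(\frac{1}{2K(\eta_1)};k^2\right),\qquad
h_H(y;k^2)=-\partial_y\ln\left[\sqrt y\,H_0^{(2)}(ky)\right].
\tag{3.2}
$$

The spectra $\mathcal P^{\rm BD}$ and $\mathcal P^{\rm K}$ involve only the evolution after $\eta_1$, where the quantum geometry terms carry a factor $\rho/\rho_c\le\sqrt f$.

Given a vacuum, write its mode as $\alpha\mu^{\rm ref}+\beta\mu^{{\rm ref}*}$. References [6,10] remove the relative phase of $\alpha$ and $\beta$ by a Bogoliubov transformation. The resulting non-oscillating spectrum is

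$$
\mathcal P^{\rm NO}=(|\alpha|-|\beta|)^2\,\mathcal P^{\rm ref}.
\tag{3.3}
$$

Those works use the Bunch–Davies reference. The kinetic reference extends the prescription to modes that are outside the horizon when inflation begins.

### B. The pre-inflationary factor

Let $\mu_0=e^{-ik\xi}\Phi(\xi)/\sqrt{2k}$ be the solution with mass $s_0$ for which $\Phi\to1$ and $\Phi'\to0$ as $\xi\to\infty$. For potential-free quantities, a prime means $d/d\xi$. Iterating the Volterra equation for $\Phi$ gives

$$
\Phi=\sum_{n\ge0}\Phi_n,\qquad \Phi_0=1,\qquad
\Phi_{n+1}(\xi)=-\int_\xi^\infty\frac{1-e^{-2ik(\tilde\xi-\xi)}}{2ik}\,s_0(\tilde\xi)\,\Phi_n(\tilde\xi)\,d\tilde\xi,
\tag{3.4}
$$

together with $\Phi'(0)=\int_0^\infty e^{-2ik\xi}s_0\Phi\,d\xi$.

The kernel is bounded by $1/k$, and $\int_0^\infty|s_0|\,d\xi<2.2\kappa$. Hence $|\Phi_n|\le(2.2\kappa/k)^n/n!$ for $\xi\ge0$, and the series converges for every $k>0$. We write $h_0=ik-\Phi'/\Phi$.

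For any vacuum, define $A$ and $B$ from its data at the bounce by

$$
\mu(0)=A\mu_0(0)+B\mu_0^*(0),\qquad \mu'(0)=A\mu_0'(0)+B\mu_0^{*\prime}(0).
$$

The pre-inflationary factor is

$$
F=(|A|-|B|)^2=e^{-d(h(0),\,h_0(0))}.
\tag{3.5}
$$

It depends on the bounce data, on $k$ and $\kappa$, and on $\sigma$. The potential does not enter.

For a Pöschl–Teller mass, the NO-AHD mode of Refs. [6,10] is the solution that becomes a positive-frequency plane wave as $\eta\to-\infty$. We define its exact counterpart by applying the same rule to the mass (2.7). Since $s_0$ is even, this solution is $\mu_0^*(-\xi)$, so that $h(0)=-h_0^*(0)$. Then $|B|=|\operatorname{Re}h_0(0)|/\operatorname{Im}h_0(0)$, and

$$
F=\left(\sqrt{1+|B|^2}-|B|\right)^2,\qquad
|B|=\frac{\left|\operatorname{Re}\left[\Phi^*(0)\Phi'(0)\right]\right|}{k}.
\tag{3.6}
$$

Because $s_0/\kappa^2$ is a function of $\kappa\xi$, this factor depends only on $k/\kappa$ in each approach. It can be tabulated once for all potentials and all values of $\rho_c$. For small $k$, one may instead integrate Eq. (2.8) with mass $s_0$ over a finite interval, starting from Hankel data. Equation (A8) bounds the error of that procedure.

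### C. The parametrized spectrum

We introduce the scale $k_V=\kappa f^{1/3}$ and the two error functions

$$
\delta_1(k)=18\,f^{2/3}\,\frac{\kappa}{k},\qquad
\delta_2(k)=\frac{270\,k_V^2}{k^2-42\,k_V^2}.
\tag{3.7}
$$

**Theorem.** *Assume (H). Consider scalar or tensor modes, any $\sigma\in[0,1]$ and any vacuum. Take either*

- *the kinetic reference, any $k>0$, and $\delta=\delta_1$; or*
- *the Bunch–Davies reference, any $k^2>42k_V^2$, and $\delta=\delta_1+\delta_2$.*

*Then the non-oscillating spectrum satisfies*

$$
\mathcal P^{\rm NO}=F\,\mathcal P^{\rm ref}\,e^{\epsilon},\qquad|\epsilon|\le\delta .
\tag{3.8}
$$

*The spectrum of the original vacuum, with no phase removed, satisfies*

$$
\mathcal P=\left|Ae^{-i\Theta}+Be^{i\Theta}\right|^2\mathcal P^{\rm ref}\,e^{\tilde\epsilon},\qquad|\tilde\epsilon|\le\delta,
\tag{3.9}
$$

*where the real numbers $\Theta$ and $\tilde\epsilon$ do not depend on the vacuum.*

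*Proof.* Let $\hat\mu$ be the solution of the exact mode equation that has the same data as $\mu_0$ at the bounce, and let $\hat h=-\hat\mu'/\hat\mu$. Appendices A4 and A5 prove that

$$
d(\hat h,h^{\rm K})\le\delta_1,\qquad d(h^{\rm K},h^{\rm BD})\le\delta_2 .
\tag{3.10}
$$

Thus $d(\hat h,h^{\rm ref})\le\delta$ in both cases.

By Eq. (2.9) and the conservation of distances, $F=e^{-d(h,\hat h)}$ and $\mathcal P^{\rm NO}=e^{-d(h,h^{\rm ref})}\mathcal P^{\rm ref}$. The triangle inequality gives Eq. (3.8).

By linearity, $\mu=A\hat\mu+B\hat\mu^*$ at all times. Write $\hat\mu(\eta_f)=|\hat\mu(\eta_f)|e^{-i\Theta}$. The second relation in Eq. (2.9), applied to $\hat\mu$ and $\mu^{\rm ref}$, gives Eq. (3.9). ∎

The errors are relative, and they are the same for all vacua, however strongly the spectrum is suppressed. Equation (3.9) also shows that the unmodified spectrum lies between $F\mathcal P^{\rm ref}e^{-\delta}$ and $F^{-1}\mathcal P^{\rm ref}e^{\delta}$.

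The formula of Ref. [10] corresponds to replacing $s_0$ in Eq. (3.5) with a piecewise mass $\tilde s$, of Pöschl–Teller form up to $a=a_0$ and classical afterwards. For given bounce data, Eqs. (A1) and (A4) show that this changes $\ln F$ by at most $1.71\,k^{-1}\int_0^\infty|\tilde s-s_0|\,d\xi$. That source of error does not decrease with $f$, and it is absent from Eq. (3.8).

**Examples.** Take the model of Ref. [10]: $V=m^2\phi^2/2$ with $m=1.2\times10^{-6}$, an inflaton that increases from $\phi=0.97$ at the bounce, and $\rho_c\simeq0.409$, so that $\kappa\simeq1.852$.

For $f=2\times10^{-11}$, the segment in (H) ends at $\phi<3.12$. There $V<7.1\times10^{-12}<f\rho_c$. Since $|V_j|\le V$ for $\phi\ge0.97$, hypothesis (H) holds and $\eta_*$ can be the onset of inflation. We obtain $k_V\simeq5.03\times10^{-4}$ and

$$
\delta_1\le\frac{2.5\times10^{-6}}{k},\qquad
\delta_2\le\frac{6.9\times10^{-5}}{k^2-1.1\times10^{-5}}\quad(k\ge10^{-2}).
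\tag{3.11}
$$

With the Bunch–Davies reference, the error is below $10^{-4}$ for $k\ge1$ and below 1% for $k\ge0.1$. The range $k\ge1$ covers the observable window for about 140 e-folds of total expansion [10].

With the kinetic reference, $\delta_1\le2.5\times10^{-3}$ at $k=10^{-3}$ and $\delta_1\le2.5\times10^{-2}$ at $k=10^{-4}$. This is the region in which the parametrization of Ref. [10] is reported to deteriorate.

For the Starobinsky potential $V=2.2\times10^{-13}(1-e^{-2\psi/3})^2$, with an inflaton that increases from $\phi=-1.43$, the value $f=1.6\times10^{-7}$ is admissible. This gives $\delta_1\le10^{-3}/k$ and $\delta_2\simeq0.03/k^2$ for $k\ge1$. The bounds are weaker because a single constant must cover the steep wall of the potential.

**Tensor-to-scalar ratio.** Let $r$ be the ratio of the non-oscillating tensor and scalar spectra. We apply Eq. (3.8) to each of them and use the triangle inequality in Eq. (3.5). The result is

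$$
\left|\ln\frac{r(k)}{r^{\rm ref}(k)}\right|\le2\delta+d\big(h^{(s)}(0),h^{(t)}(0)\big).
\tag{3.12}
$$

The last term vanishes if the two types of modes have the same data at the bounce, as they do for the state (3.6). In the quadratic example, $r$ then equals its Bunch–Davies value to within $1.5\times10^{-4}$ for $k\ge1$.

With the kinetic reference, Eq. (3.12) also controls the infrared region, which the corresponding statement in Ref. [10] excludes. Up to $2\delta_1$, any departure of $\ln r$ from its slow-roll value there is already present in the kinetic vacuum. It is not produced by the bounce.

## IV. The angular power spectrum

The scalar or tensor contribution to an unlensed CMB auto-spectrum has the form $C_\ell=\int T_\ell^2(k)\,\mathcal P(k)\,dk/k$. Let $C_\ell$ be computed from $\mathcal P^{\rm NO}$ with the Bunch–Davies reference, and let $C_\ell^{\rm par}$ be computed from $F\mathcal P^{\rm BD}$.

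Both $F$ and $\mathcal P^{\rm NO}/\mathcal P^{\rm BD}$ are of the form $e^{-d}$ with $d\ge0$. Their difference is therefore at most 1, and at most $\delta$ where the theorem applies. For $k^2\ge312k_V^2$ we have $\delta_2\le312k_V^2/k^2$, and for smaller $k$ the right-hand side exceeds 1. Hence

$$
\left|C_\ell-C_\ell^{\rm par}\right|\le\int_0^\infty T_\ell^2\,\mathcal P^{\rm BD}\left(\delta_1+\frac{312\,k_V^2}{k^2}\right)\frac{dk}{k}.
\tag{4.1}
$$

This holds however the reference state is continued to $k^2<312k_V^2$.

To see the size of this bound, take a scale-invariant $\mathcal P^{\rm BD}$ and the Sachs–Wolfe kernel $T_\ell\propto j_\ell(k\chi)$, where $\chi$ is the comoving distance to last scattering. The standard Bessel integrals [16, §13.41] give, for $\ell\ge2$,

$$
\frac{\int_0^\infty j_\ell^2(z)\,z^{-3}dz}{\int_0^\infty j_\ell^2(z)\,z^{-1}dz}=\frac{2}{3(\ell-1)(\ell+2)}\le\frac16 .
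$$

Using the Cauchy–Schwarz inequality for the term $\delta_1$, we find

$$
\frac{|C_\ell-C_\ell^{\rm par}|}{C_\ell^{\rm BD}}\le\frac{18}{\sqrt6}f^{2/3}\kappa\chi+52\,(k_V\chi)^2 .
\tag{4.2}
$$

Let $\Delta n$ be the number of e-folds from the bounce to the present. A distance of $1.4\times10^4$ Mpc corresponds to $\chi\simeq4.2\,e^{140-\Delta n}$. In the quadratic example, the bound (4.2) is below $3\times10^{-4}$ for $\Delta n=140$ and below 1.4% for $\Delta n=138$. For comparison, the relative cosmic variance uncertainty of the quadrupole is 63%.

For the state (3.6), the factor $F$ depends on the present wave number only through its ratio to $\kappa e^{-\Delta n}$. Within the accuracy (4.1), a fit to the CMB thus has a single pre-inflationary parameter in each approach. It cannot separate $\rho_c$ from $\Delta n$ without independent information on the expansion history.

## V. Conclusions

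We have proved that the PPS of effective LQC factorizes into a reference spectrum and a bounce factor that does not involve the potential. The errors (3.7) are explicit, and they depend on the potential only through $f$. Compared with Refs. [10,11], the result uses the exact masses and needs no matching between model epochs. It has one parameter instead of two, applies to every vacuum, and extends to scales beyond the horizon at the onset of inflation.

The result has several limits. It concerns the linear effective equations without backreaction. It does not select a vacuum, and the removal of phases in Eq. (3.3) remains a choice of state. The reference spectra are defined on the low-density part of the effective background; we have not bounded the error of approximating them by slow-roll formulas. The factor (3.6) is given by a convergent series rather than by standard special functions, and we do not claim that the constants or the exponent $2/3$ are optimal. A natural next step is to tabulate this factor and use it in a likelihood analysis.

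## Appendix A: Estimates for the mode equations

### A1. A comparison inequality

Let $h$ solve Eq. (2.8), and let $g(\eta)$ be any $C^1$ curve in the upper half-plane. Then

$$
\Big|\,d(h,g)\big|_{\eta_b}-d(h,g)\big|_{\eta_a}\Big|\le\int_{\eta_a}^{\eta_b}\frac{|g'-g^2-k^2-s|}{\operatorname{Im}g}\,d\eta .
\tag{A1}
$$

Indeed, the flow of Eq. (2.8) acts by real Möbius maps, which are isometries. If we pull both curves back to $\eta_a$ with this flow, $h$ becomes a fixed point. The curve $g$ becomes a curve whose hyperbolic speed is the integrand. The triangle inequality then gives Eq. (A1).

For $g=i\sqrt{k^2+s}$ the integrand is $|s'|/[2(k^2+s)]$. This proves the statement made after Eq. (3.1).

We will also use the quantity $J=\mu^2h'=\mu'^2+(k^2+s)\mu^2$, which satisfies

$$
J'=s'\mu^2,\qquad \frac{|h'|}{\operatorname{Im}h}=2|J| .
\tag{A2}
$$

If $s\to0$ and $h\to ik$ at infinity, then $J\to0$ there.

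### A2. The background

Set $w=\min(f\cosh^2x,\tfrac12)$, and let $x_1$, $x_2$, $x_*$ be the values of $x$ at $\eta_1$, $\eta_2$, $\eta_*$.

While $x\le x_2$ and $\psi$ lies in the segment of (H), we have $v\le w\le\frac12$. Hence $|d\psi/dx|\le(1-w)^{-1/2}\le1+w$. Moreover, $x_2<\frac12\ln(2/f)$ and $\int_0^{x_2}w\,dx<f\cosh^2x_2=\frac12$. The field therefore moves by less than $L$ and cannot leave the segment before $x_2$. It follows that $|V_j|\le w\rho$ on all of $[0,x_*]$.

Equation (2.6) then gives $|Q|\le(37.5+6u)\,w\rho$ for both types of modes.

Let $\lambda=K/K_0$, compared at equal $x$. On $[0,x_2]$, Eq. (2.3) gives

$$
0\le\frac{d\ln\lambda}{dx}=\frac{v\tanh x}{3(1-v)}\le\frac{1}{6(1-w)}\frac{dw}{dx}.
$$

Regard $\xi$ as a function of $\eta$ through $x$, so that $d\xi/d\eta=\lambda(1-v)$. On $[0,x_2]$ we obtain

$$
1\le\lambda\le(1-w)^{-1/6}\le1+\frac w4,\qquad
1-\lambda^{-2}\le\frac w2,\qquad
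\left|\frac{d\xi}{d\eta}-1\right|\le w .
\tag{A3}
$$

At $x_1$ we have $u=w=\sqrt f\le10^{-3}$. For $x\ge x_1$ we have $u\le w$ and $\tanh x>0.999$.

### A3. The potential-free and Hankel modes

**The potential-free mode.** We claim that, for $\xi\ge0$,

$$
\operatorname{Im}h_0\ge\frac kM,\qquad
\frac{|h_0'|}{\operatorname{Im}h_0}\le\frac Mk(1+4u)K_0^2,\qquad M=e^{8/15}<1.705 .
\tag{A4}
$$

Take $g=b+i\Omega$, with

$$
b(\xi)=4\sigma\int_\xi^\infty uK_0^2\,d\tilde\xi,\qquad \Omega^2=k^2+K_0^2+b^2 .
$$

Then $g'-g^2-k^2-s_0=i(\Omega'-2b\Omega)$, the function $\Omega$ decreases, and $g\to ik$. Equation (A1) on $[\xi,\infty)$ gives

$$
d(h_0,g)\le\ln\frac{\Omega}{k}+2\int_0^\infty b\,d\xi .
$$

Since $\xi\le\sinh x/(3\kappa)$,

$$
2\int_0^\infty b\,d\xi=8\sigma\int_0^\infty\xi\,uK_0^2\,d\xi\le\frac89\int_0^\infty\sinh x\,\operatorname{sech}^{8/3}x\,dx=\frac8{15}.
$$

The first claim follows from $\operatorname{Im}h_0\ge\Omega\,e^{-d(h_0,g)}$.

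For the second claim, note that $K_0^2$ and $uK_0^2$ both decrease, so $\int_\xi^\infty|s_0'|\,d\tilde\xi\le(1+4u)K_0^2$. Now use Eq. (A2) with $|\mu_0|^2\le M/(2k)$.

**The Hankel mode.** The function $h_H(y;E)$ solves Eq. (2.8) in the time $y$, with $k^2=E$ and mass $p^2$, where $p=1/(2y)$. We claim that

$$
\operatorname{Im}h_H\ge\sqrt E,\qquad
\frac{|\partial_yh_H|}{\operatorname{Im}h_H}\le\min\left(\frac{p^2}{\sqrt E},\frac{4p^3}{E}\right),\qquad
\frac{|\partial_Eh_H|}{\operatorname{Im}h_H}\le\frac1{2E},
\tag{A5}
$$

$$
d\left(h_H,\,i\sqrt{E+p^2}\right)\le\frac{p^2}{2E}.
\tag{A6}
$$

We use two classical consequences of Nicholson's formula [16, §§13.73–13.74]. For $z>0$, the function $J_0^2(z)+Y_0^2(z)$ decreases, while $z[J_0^2(z)+Y_0^2(z)]$ increases to $2/\pi$.

Write the normalized Hankel mode as $\mu=\sqrt R\,e^{-i\theta}$. Then $R$ increases to $1/(2\sqrt E)$ and $R/y$ decreases. Also $d\theta/dy=1/(2R)$, so that

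$$
\mu^2\,dy=iR^2\,d\big(e^{-2i\theta}\big).
$$

The bound on $R$ gives the first inequality in Eq. (A5).

By Eq. (A2), $J=\int_y^\infty\mu^2\,d\tilde y/(2\tilde y^3)$. Bounding the modulus of the integrand gives $2|J|\le p^2/\sqrt E$. Since $R^2/y^3$ decreases to zero, an integration by parts gives $|J|\le R^2/y^3\le2p^3/E$. This proves the second inequality.

For the third, differentiate the Riccati equation with respect to $E$ to obtain $\partial_y(\mu^2\partial_Eh_H)=\mu^2$. The function $Z=\mu^2(\partial_Eh_H-iR)$ therefore satisfies $dZ=-ie^{-2i\theta}d(R^2)$.

The scaling relation $2E\,\partial_Eh_H=h_H+y\,\partial_yh_H$ and the second inequality show that $\partial_Eh_H\to i/(2\sqrt E)$ as $y\to\infty$. Hence $Z\to0$ there, and $|Z|\le1/(4E)-R^2$. It follows that $|\mu^2\partial_Eh_H|\le1/(4E)$, which is the third inequality.

Finally, Eq. (A1) with $g=i\sqrt{E+p^2}$ bounds the distance in Eq. (A6) by $\frac12\ln(1+p^2/E)$.

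### A4. From the bounce to the kinetic epoch

On $[0,\eta_1]$ we take $g(\eta)=h_0(\xi(\eta))$, the potential-free solution evaluated at the same energy density. Then $g(0)=\hat h(0)$ and

$$
g'-g^2-k^2-s=\left(\frac{d\xi}{d\eta}-1\right)h_0'+s_0-s .
$$

By Eq. (A3) and the bound on $Q$,

$$
|s-s_0|\le(1-\lambda^{-2})(1+4u)K^2+(37.5+6u)\,wK^2\le(38+8u)\,wK^2 .
$$

With Eq. (A4), the integrand of Eq. (A1) is at most $(M/k)(39+12u)\,wK^2$.

On this interval $K^2d\eta\le1.002\,K_0\,dx/3$, $wK_0=f\kappa\cosh^{4/3}x$, and $uw=f$. We also have

$$
\int_0^{x_1}\cosh^{4/3}x\,dx=\frac34\sinh x_1\cosh^{1/3}x_1+\frac14\int_0^{x_1}\operatorname{sech}^{2/3}x\,dx\le\frac34f^{-1/3}+0.6,
$$

because $\int_0^\infty\operatorname{sech}^{2/3}x\,dx\le\frac32\,2^{2/3}<2.4$. Therefore, using $f^{1/3}\le10^{-2}$,

$$
d(\hat h,h_0)\big|_{x_1}\le\frac{1.002\,M\kappa}{3k}\left(29.25f^{2/3}+52.2f\right)\le10\,M\,\frac{\kappa f^{2/3}}{k}.
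\tag{A7}
$$

Next we compare $h_0$ with $g=h_H(y_0;k^2)$ in the potential-free problem, where $y_0=1/(2K_0)$. Since $y_0'=\tanh x$,

$$
g'-g^2-k^2-s_0=(\tanh x-1)\,\partial_yh_H+4\sigma uK_0^2 .
$$

By Eq. (A5) and $1-\tanh x\le u$, the integrand of Eq. (A1) is at most $5uK_0^2/k$. Both curves tend to $ik$. Hence, for any $x>0$,

$$
d\big(h_0,h_H(y_0;k^2)\big)\le\frac{5\kappa}{3k}\int_x^\infty\operatorname{sech}^{8/3}\tilde x\,d\tilde x\le\frac{5\kappa\,u^{4/3}}{8k\tanh x}.
\tag{A8}
$$

At $x_1$ this is at most $0.63\,\kappa f^{2/3}/k$.

It remains to move $y$ from $1/(2K_0)$ to $1/(2K)$ at $x_1$. By Eqs. (A3) and (A5), the length of this path is at most

$$
\frac{K-K_0}{2k}\le\frac{wK_0}{8k}=\frac{\kappa f^{2/3}}{8k}.
$$

Since $10M+0.63+0.125<18$, the first bound in Eq. (3.10) follows.

### A5. From the kinetic epoch to inflation

We now work on $[\eta_1,\eta_*]$, where $u\le10^{-3}$, $u\le w$ and $v\le w\le\frac12$. Define

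$$
X=wK^2,\qquad D=s-K^2=\frac{8\pi}{3}a^2Q-4\sigma uK^2 .
$$

A subscript $x$ denotes $d/dx$.

**Bounds on $X$.** On $[x_1,x_2]$ we have $X=\lambda^2k_V^2w^{1/3}\le k_V^2(2w)^{1/3}$ and $w_x=2w\tanh x$. The integral of $X$ over this interval is thus at most $\frac32k_V^2/\tanh x_1$.

On $[x_2,x_*]$ we have $X=K^2/2$. By Eq. (2.3), $(\ln K^2)_x$ lies between $-\frac43$ and $-\frac23\tanh x_1$. The integral of $X$ over this second interval obeys the same bound. Altogether,

$$
X\le k_V^2,\qquad X(x_1)\le0.101\,k_V^2,\qquad\int_{x_1}^{x_*}X\,dx\le3.01\,k_V^2 .
\tag{A9}
$$

**Bounds on $D$.** From $|Q|\le37.6\,w\rho$ we get $|D|\le42X$.

For the derivative, we use $|\psi_x|\le\sqrt2$, $|u_x|\le2u$, $|c_x|\le u$, and

$$
|v_x|=\left|\frac{V_1\psi_x}{\rho}+2v\tanh x\right|\le1.71 .
$$

In the scalar case,

$$
\begin{aligned}
Q_x={}&\psi_x\left[(15-18v+6\sigma u)V_1+\tfrac92V_3+18c\sqrt{1-v}\,V_2\right]\\
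&+V\,(6\sigma u_x-18v_x)+18V_1\left[c_x\sqrt{1-v}-\frac{c\,v_x}{2\sqrt{1-v}}\right].
\end{aligned}
$$

Since $|\psi_x|\sqrt{1-v}=1$, the three terms are bounded by $45.6\,w\rho$, $30.8\,w\rho$ and $21.8\,w\rho$, respectively. Their sum also bounds $|Q_x|$ in the tensor case.

Moreover, $(\ln a^2)_x\le\frac43$ and $|(uK^2)_x|\le\frac{10}3X$. Hence

$$
|D_x|\le\left(98.2+\tfrac43\cdot37.6+\tfrac{40}3\right)X\le163\,X .
\tag{A10}
$$

**The comparison curve.** We absorb the whole difference between $s$ and the classical kinetic mass into a time-dependent shift of $k^2$:

$$
g=h_H(y;E),\qquad y=\frac1{2K},\qquad E=k^2+D\ \ge\ E_-:=k^2-42k_V^2>0 .
$$

Because $\partial_yh_H=h_H^2+E+K^2=h_H^2+k^2+s$, only derivative terms remain:

$$
g'-g^2-k^2-s=(y'-1)\,\partial_yh_H+D'\,\partial_Eh_H .
$$

Equation (2.3) gives $y'=(1-\frac32v)\tanh x$, so that $|y'-1|\le u+\frac32w\le\frac52w$. It also gives $d\eta\le2\,dx/(3K)$. By Eqs. (A5), (A9) and (A10), the integral in Eq. (A1) is at most

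$$
\frac1{E_-}\left(\frac{20}3+\frac{163}2\right)\int_{x_1}^{x_*}X\,dx\le\frac{266\,k_V^2}{E_-}.
$$

At $\eta_1$, the points $g$ and $h^{\rm K}$ differ only in the argument $E$. The last inequality in Eq. (A5) gives

$$
d(h^{\rm K},g)\big|_{\eta_1}\le\frac{|D(\eta_1)|}{2E_-}\le\frac{2.2\,k_V^2}{E_-}.
$$

At $\eta_*$ we have $E+K^2=k^2+s$ and $K^2=2X\le2k_V^2$. Equation (A6) gives

$$
d(g,h^{\rm BD})\big|_{\eta_*}\le\frac{k_V^2}{E_-}.
$$

Adding the three contributions, we find $d(h^{\rm K},h^{\rm BD})\le270\,k_V^2/E_-$. This is the second bound in Eq. (3.10), and it completes the proof of the theorem.
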